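# Topological Order Is Stable without a Spectral Gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known stability theorems for topological order require a perturbation that is weak at every site, and they work by keeping the spectral gap open. We prove stability for planar stabilizer codes, such as the surface code, under random perturbations that are weak only on average. A positive density of arbitrarily strong impurities is allowed; these may bind anyons and create excitations of arbitrarily low energy. The perturbation must contain a tiny generic component. With high probability, the ground state degeneracy of an $L\times L$ system is then split by at most $\exp(-L/\mathrm{polylog}\,L)$, and the ground space is a quasi-local unitary image of a code space, up to an error of the same size. It follows that the ground states are locally indistinguishable, that correlations decay, and that local perturbations perturb locally, without any gapped path. An example shows that the generic component cannot be omitted.

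## 1. Introduction

This article is about topologically ordered spin systems with a positive density of strong impurities. A large sample then contains impurities close to the threshold for binding an anyon, so one cannot rely on a volume-independent spectral gap. The question is whether the topological order survives.

Bravyi, Hastings and Michalakis [BHM] proved that it survives perturbations which are uniformly weak. Their theorem has been extended to frustration-free models [MZ, NSY] and to LDPC codes [DKL, YL1]. All these proofs keep the gap open, and none covers a Gaussian random field of small variance. De Roeck and Schütz [DS] treated strong impurities in topologically ordered systems, but only in a bounded region and along a path of Hamiltonians that is assumed to be gapped; see also [BMNS, BDFW]. The gapped path is not needed for distant perturbations of certain product-like or invertible states [HTW, BDDF, CMS], a class that excludes topological order.

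For disordered systems, localization is expected to take over the role of the gap. This expectation appears in [DS], and for topological order in [HNO, BN]. Hastings [H] derived consequences of a many-body mobility gap, taken as a hypothesis. Rigorous results without a gap include ground state localization in the random quantum Ising model [CKP] and the robustness of symmetry breaking in gapless magnets [YL2]. As far as we know, there has been no such theorem for topological order.

Theorem 3.1 provides one. The Hamiltonian is the sum of a planar stabilizer Hamiltonian, any weak deterministic interaction, independent impurities whose norm has small expectation, and a random interaction with very small and rapidly decaying coefficients. We call the last part the noise. No hypothesis is made on the spectrum, and no positivity or symmetry is used.

The result has three limitations. The noise has unbounded range, and we do not know whether noise of finite range suffices. The stabilizer generators must be independent. This covers the surface code with its usual boundaries but not the torus, where the bound anyons obey a global parity constraint. Finally, the decay we obtain is almost exponential rather than exponential.

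The proof switches on the impurities in order of increasing length scale and restores a frustration-free form after each step. It combines local Schrieffer–Wolff transformations, as in [BHM, DS2], with multiscale analysis [FS] and with the sorting of sparse defects into islands [G, BH]. Treating resonant regions by exact rotations goes back to Imbrie [I]. Two further points are specific to our setting. A bound anyon cannot be created by a local unitary, so we absorb it by changing the reference syndrome. Resonances are excluded by concavity of the ground state energy in the couplings, in the spirit of [AW], after showing that a resonance can be detected on very few qubits.

Section 4 contains the consequences for local observables. Section 5 shows that, without the noise, an arbitrarily small density of impurities can lift the degeneracy.

## 2. Setup

Let $\Lambda=\{1,\dots,L\}^2$ with the maximum distance $|x-y|$. The $t$-fattening of $X\subset\Lambda$ is $X_t=\{y\in\Lambda:\operatorname{dist}(y,X)\le t\}$. Connectedness refers to nearest neighbours. We call $X$ *simple* if $\operatorname{diam}X\le L/2$ and $\Lambda\setminus X$ is connected. Rectangles of diameter at most $L/2$ are simple.

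### 2.1. Codes and Local Algebras

Each site carries at most $q$ qubits, and at most $q$ *generators* are attached to it. The generators $S$ are commuting self-adjoint Pauli strings, and one attached to $x$ acts only on qubits in $\{x\}_1$. They are independent: no nonempty product of them is a multiple of the identity. A *syndrome* $s$ assigns a sign to each generator. The joint eigenprojections $P^s$ all have the same rank $D$. We put $H_0=-\sum S$ and $X^\circ=\{y:\{y\}_1\subset X\}$, and assume topological quantum order in the following form.

> **(TQO)** If $X$ is simple, every Pauli string on the qubits of $X^\circ$ that commutes with all generators is, up to a phase, a product of generators attached to $X$.

The main example is the surface code [K, BK]. Here $L$ is odd and the qubits sit at the sites $(i,j)$ with $i+j$ even. Every other site carries a generator acting on the adjacent qubits: a star of $X$-type if $i$ is even, and a plaquette of $Z$-type if $i$ is odd. Then $D=2$.

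To check (TQO), it suffices by symmetry to consider a $Z$-type string. It is too short to be a logical operator, so it is the product of a set $\Sigma$ of plaquettes. Adjacent plaquettes whose common qubit is untouched by the string are both inside or both outside $\Sigma$. A plaquette with an untouched qubit in the top row is outside. No qubit within distance one of $\Lambda\setminus X$ is touched, and this connected set contains a full column. Hence no plaquette attached to it belongs to $\Sigma$.

Let $\mathcal A_X$ be the algebra generated by the qubits of $X^\circ$ and the generators attached to $X$. Algebras of disjoint sets commute. Elements of $\mathcal A_X$ act on the qubits of $X_1$, and operators on the qubits of $X$ lie in $\mathcal A_{X_1}$. Let $P^s_X$ project onto the syndrome $s$ on $X$. For simple $X$, (TQO) gives

$$P_X^s\,\mathcal A_X\,P_X^s=\mathbb C\,P_X^s. \tag{2.1}$$

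So the $P^s_X$ are minimal projections of $\mathcal A_X$ that sum to one. This has three consequences.

* $\mathcal A_X$ has a faithful representation $\pi_X$ with an orthonormal basis labelled by the syndromes on $X$. We write $\lambda_1(M)\le\lambda_2(M)$ for the two lowest eigenvalues of $\pi_X(M)$.
* A representation in which every $P^s_X$ has rank $n$ consists of $n$ copies of $\pi_X$. In particular, for simple $X\subset Y$, fixing the syndrome on $Y\setminus X$ in $\pi_Y$ gives one copy of $\pi_X$.
* Every minimal projection of $\mathcal A_X$ is unitarily equivalent in $\mathcal A_X$ to some $P^s_X$.

### 2.2. Random Perturbations

Fix $\mu\in(0,1]$. We study

$$H=H_0+\sum_X\Phi(X)+\sum_xW_x+\sum_\sigma w_\sigma J_\sigma\,\sigma. \tag{2.2}$$

All terms are self-adjoint. The operator $\Phi(X)$ is deterministic and acts on the qubits of $X$. The impurity $W_x$ is a random operator on the qubits of $\{x\}_1$. We assume

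$$\sup_x\sum_{X\ni x}e^{\mu\operatorname{diam}X}\|\Phi(X)\|\le\epsilon,\qquad \sup_x\mathbb E\|W_x\|\le\epsilon .$$

The last sum in (2.2) is the noise. It runs over the nontrivial Pauli strings, $J_\sigma$ is uniform on $[-1,1]$, and

$$w_\sigma=\epsilon^{\Theta}\exp\bigl(-\Theta\,|\sigma|\,(1+\operatorname{diam}\sigma)\bigr),$$

where $|\sigma|$ is the number of qubits on which $\sigma$ acts. The constant $\Theta\ge1$ is arbitrary, provided it is large enough that the noise obeys the bound imposed on $\Phi$. All $W_x$ and $J_\sigma$ are independent.

For example, in the surface code $W_x$ may be the generator at $x$ times a centred Gaussian of variance $\epsilon^2$. Already $H_0+\sum W_x$ then has a positive density of anyons in its ground state, and a gap of order $L^{-2}$.

### 2.3. Normal Forms

An *interaction* $V$ is a finite family of terms $V_X\in\mathcal A_X$ with $X$ a rectangle; several terms may share a rectangle. We also write $V$ for the sum of the terms. Its range is the largest diameter that occurs, and

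$$\|V\|_m=\sup_x\sum_{X\ni x}e^{m\operatorname{diam}X}\|V_X\|.$$

Suppose each $V_X$ is replaced by terms $T_Y$, $Y\supset X$, with $\sum_Ye^{\nu\operatorname{diam}Y}\|T_Y\|\le a\,e^{\nu'\operatorname{diam}X}\|V_X\|$. Enlarging each $Y$ to its bounding rectangle does not change its diameter. Summing $e^{-\theta|x-y|}$ over a site $x\in X$ therefore gives

$$\|T\|_{\nu-\theta}\le C\theta^{-2}a\,\|V\|_{\nu'}\qquad(0<\theta\le1). \tag{2.3}$$

Given a reference syndrome $s$, write $P_X=P^s_X$, $Q_X=1-P_X$, $n_x=Q_{\{x\}}$ and $N_X=\sum_{x\in X}n_x$. Below, $\ell$ is large and $(\log\ell)^{-C}\le m\le1$. Constants $C$ may depend on $q,\mu,\Theta$, but not on $L$ or $\ell$.

A *normal form of scale $\ell$ and rate $m$* for an operator $H'$ consists of a unitary $U$, a reference syndrome, a pseudo-metric $\rho$ on $\Lambda$, and a decomposition $U^*H'U=E+K+V$. Here $E\in\mathbb R$, the remainder $V$ is a self-adjoint interaction, and the following hold.

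**(N1)** $K=\sum_xg(x)n_x+\sum_XK_X$ is an interaction with $K_X\ge0$, $K_XP_X=0$, $e^{-\ell}\le g\le1$ and $\|K\|_m\le e^\ell$.

**(N2)** $\sum_{X\ni x}\|K_X\|\,(e^{m\operatorname{diam}_\rho X}-1)\le(\tfrac14-\tfrac1\ell)\,g(x)$ for all $x$.

**(N3)** $(\tfrac12+\ell^{-0.01})|x-y|-\ell/m\le\rho(x,y)\le|x-y|$.

**(N4)** For $O\in\mathcal A_X$, the operator $U^*OU$ comes with a decomposition into *pieces* $O_Y\in\mathcal A_Y$, $Y\supset X$, which are self-adjoint if $O$ is, and
$$\sum_Ye^{m\operatorname{diam}_\rho Y}\|O_Y\|\le(2-\tfrac1\ell)\,e^{\operatorname{diam}X}\|O\|.$$

The function $g$ is a local gap. It will be tiny near certain impurities, and $\rho$ contracts those regions to points, much like the effective distance in [DS]. Let $K_Z$ denote the sum of all terms of $K$ supported in $Z$. A term is *cut* by $Z$ if its rectangle meets both $Z$ and its complement. Note that $K_X\le\|K_X\|N_X$.

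**Lemma 2.1.** *Let $Z$ be a simple rectangle, and work in $\pi_Z$.*

*(a) If $X\subset Z$, $f=Q_XP_{Z\setminus X}f$ and $\phi=K_Z^{-1}f\in\operatorname{Ran}Q_Z$, then*
$$\|n_y\phi\|\le2e^{2\ell-m\operatorname{dist}(y,X)/2}\|f\|.$$

*(b) Let $Y\subset Z$, $W=W^*\in\mathcal A_Y$ and $M=K_Z+W$. Let $B^t$ be the complement of that component of $\Lambda\setminus\{x\in Z:\rho(x,Y)\le t\}$ which contains $\Lambda\setminus Z$. If $\psi$ is a unit vector with $\langle M\rangle_\psi\le\lambda_1(M)+\beta$, then*
$$\sum_{y\in Z\setminus B^t}g(y)\langle n_y\rangle_\psi\le2\beta+2|Z|e^{-mt}.$$

*Proof.* (a) This is a Combes–Thomas estimate [CT]. Let $F=m\max\{\rho(y,X):n_y=1\}$, a function of the syndrome, with $F=0$ on $\operatorname{Ran}P_Z$. A term $K_Y$ lives on $\operatorname{Ran}Q_Y$ and preserves the syndrome outside $Y$. With that syndrome fixed, $F$ varies by at most $m\operatorname{diam}_\rho Y$ on $\operatorname{Ran}Q_Y$. Hence
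$$\operatorname{Re}\,e^FK_Ye^{-F}\ge K_Y-\|K_Y\|(e^{m\operatorname{diam}_\rho Y}-1)Q_Y .$$
By (N2), $\operatorname{Re}\,e^FK_Ze^{-F}\ge\frac34e^{-\ell}Q_Z$. Since $e^Ff=f$, we get $\|e^F\phi\|\le2e^\ell\|f\|$, and (N3) gives the claim.

(b) Let $B$ be simple with $Y\subset B\subset Z$, and put
$$M_B=W+K_B+\sum_{\rm cut}\|K_X\|N_{X\cap B},$$
where the sum runs over the terms of $K_Z$ cut by $B$. On the range of $P_{Z\setminus B}$ we have $M\le M_B$ as quadratic forms. This range carries $\pi_B$, so $M_B\ge\lambda_1(M)$. Positivity of the $K_X$ now yields

$$M-\lambda_1(M)\ge\sum_{x\in Z\setminus B}g(x)n_x-\sum_{\rm cut}\|K_X\|N_X. \tag{2.4}$$

The sets $B^\tau$ are simple and increase with $\tau$. Let $h(x)$ be the minimum of $t$ and the first $\tau$ with $x\in B^\tau$. A rectangle that meets $B^\tau$ and its complement contains a site with $\rho(\cdot,Y)\le\tau$. As $h\le\rho(\cdot,Y)$ on $Z$, it follows that $h$ varies by at most $\operatorname{diam}_\rho X$ on a rectangle $X\subset Z$.

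Put $\omega=e^{m(h-t)}$ and integrate (2.4), with $B=B^\tau$, against $me^{m(\tau-t)}d\tau$ on $[0,t]$. The set of $\tau$ with $x\notin B^\tau$ has weight $\omega(x)-e^{-mt}$. The set of $\tau$ for which $X$ is cut has weight at most $\omega(x)(e^{m\operatorname{diam}_\rho X}-1)$, for any $x\in X$. By (N2),
$$\beta\ge\sum_{x\in Z}\bigl(\tfrac34\omega(x)-e^{-mt}\bigr)g(x)\langle n_x\rangle_\psi .$$
Since $\omega=1$ outside $B^t$, the claim follows. ∎

## 3. Main Result

Let $E_1\le E_2\le\dots$ be the eigenvalues of $H$, and put $\xi=(\log L)^{62}$.

**Theorem 3.1.** *There is $\epsilon_0>0$, depending only on $q,\mu,\Theta$, with the following property. Let $0<\epsilon\le\epsilon_0$ and $0<\delta<\frac12$, and let $L$ be large enough, depending on all these parameters. Then, with probability at least $1-\exp(-(\delta\log L)^2/10)$:*

*(i) $E_D-E_1\le e^{-L/\xi}$ and $E_{D+1}-E_D\ge e^{-L^\delta}$.*

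*(ii) There are a syndrome $s$ and a unitary $U$ such that the spectral projection $\Pi$ for $E_1,\dots,E_D$ satisfies*
$$\|\Pi-UP^sU^*\|\le e^{-L/\xi}.$$

*(iii) If $O$ acts on the qubits of $X$ and $t\ge L^\delta$, then $U^*OU$ and $UOU^*$ are each within $\|O\|e^{-t/\xi}$ of an operator on the qubits of $X_t$.*

We first show how a normal form absorbs weak perturbations, then how it absorbs isolated strong ones, and then we iterate.

### 3.1. Weak Perturbations

**Proposition 3.2.** *Fix $p$, let $\ell$ be large depending on $p$, and let $\ell/m\le R\le\min(\ell^p,L/2)$. Suppose $H'$ has a normal form of scale $\ell$ and rate $m$, with $K$ of range at most $R$ and $\|V\|_m\le e^{-50\ell}$. Then $H'$ has a normal form of scale $2\ell$ and rate $m/20$, with the same $s$ and $\rho$, with $K$ of range at most $R$, and with*
$$\|V\|_{m/20}\le e^{-mR/100}.$$
*The new unitary is $Uv$, where $\|[v,O]\|\le e^{-30\ell}|X|\|O\|$ for $O\in\mathcal A_X$. The old terms $K_X$ are kept, the added ones have $\|\cdot\|_0\le e^{-30\ell}$, and $g$ decreases by at most $e^{-30\ell}$.*

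*The construction is local. The new terms and pieces supported in a rectangle $Y$ depend only on the old ones supported in $Y$ and on $s,g$ in $Y$. The new $g(x)$ depends only on these data in $\{x\}_R$.*

*Proof.* Call a term *short* if its diameter is at most $R/3$, and *long* otherwise. Let $\theta=m/(1000R)$ and $\nu\in[m/10,m/8]$. Powers of $R$, $1/m$ and $1/\theta$ are bounded by $\ell^C$, with $C$ depending on $p$.

*Step 1: a single short term.* Let $T=T^*\in\mathcal A_X$ be short. For integers $0\le t\le t_*=\lfloor R/3\rfloor$, write $K_t=K_{X_t}$ and $P_t=P_{X_t}$, and set
$$\phi_t=K_t^{-1}Q_XTP_t,\qquad\chi_t=\phi_t-\phi_{t-1}P_t,\qquad A_t=\chi_t-\chi_t^*,$$
with $\phi_{-1}=0$. Then $A_t\in\mathcal A_{X_t}$, and $A_{\le t}=A_0+\dots+A_t$ satisfies $A_{\le t}P_t=\phi_t$. For $t\ge1$,
$$K_t\chi_t=-(K_t-K_{t-1})\phi_{t-1}P_t .$$
The terms $g(x)n_x$ in $K_t-K_{t-1}$ annihilate $\phi_{t-1}P_t$. For the other terms $K_Y$, every $y\in Y$ has $\operatorname{dist}(y,X)\ge t-\operatorname{diam}Y$. Lemma 2.1(a) and (N1) give

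$$\|A_t\|\le e^{5\ell-mt/2}\|T\|. \tag{3.1}$$

Put $T_t=T+[A_{\le t},K_t]$. By (2.1), $P_XTP_X=cP_X$ for some real $c$, and so
$$T_tP_t=TP_t-K_t\phi_t=cP_t .$$
With $T_{-1}=c$, we have

$$T+[A_{\le t_*},K]=c+\sum_{t=0}^{t_*}(T_t-T_{t-1})+[A_{\le t_*},K-K_{t_*}]. \tag{3.2}$$

The term $T_t-T_{t-1}$ lies in $\mathcal A_{X_t}$ and annihilates $P_t$. For $t\ge1$ it equals $[A_t,K_t]+\sum_{r<t}[A_r,K_t-K_{t-1}]$. Only terms $K_Y$ of diameter at least $t-r$ contribute to the $r$-th summand. Hence $\|T_t-T_{t-1}\|\le e^{7\ell-mt/2}\|T\|$, and this bound also holds for $t=0$. The last commutator in (3.2) is a sum of long terms $[A_r,K_Y]$, each placed on the bounding rectangle of $X_r\cup Y$.

Since $\operatorname{diam}X_t\le\operatorname{diam}X+2t$ and $\nu\le m/8$, these bounds are summable with the weight $e^{\nu\operatorname{diam}}$. Apply the construction to every term of a short interaction $V'$ with $\|V'\|_\nu=\eta$. By (2.3), the resulting generator satisfies $\|A\|_{\nu-\theta}\le e^{7\ell}\eta$. Up to a constant, $V'+[A,K]$ consists of long terms and of terms of range at most $R$ that annihilate their own $P_X$. Their total norm at rate $\nu-\theta$ is at most $e^{9\ell}\eta$.

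*Step 2: conjugation.* Let $A$ be anti-self-adjoint of range at most $R$, with $a=\|A\|_\nu\le e^{-\ell}$. Add up its terms on each rectangle. Sort the rectangles, by a fixed rule, into $\ell^C$ layers of disjoint ones, and let $u$ be the product of the gates $e^{-A_Z}$, layer by layer. For $O\in\mathcal A_X$ we have $u^*Ou\in\mathcal A_{X_h}$ with $h=\ell^C$. Telescoping over the gates gives $\|[u,O]\|\le2a|X|\|O\|$. We claim that $u^*Ou-O=\sum_{Y\supset X}O_Y$ with

$$\sum_Ye^{(\nu-\theta)\operatorname{diam}Y}\|O_Y\|\le\ell^Ca\,e^{\nu\operatorname{diam}X}\|O\|, \tag{3.3}$$

and that the same bound holds with $\operatorname{diam}_\rho$ on both sides. If $\operatorname{diam}X\le R$, we also claim (3.3) for $u^*Ou-O-[A,O]$, with $a^2$ in place of $a$.

Suppose first that $\operatorname{diam}X\le20h/\theta$. Write conjugation by a gate as $1+\Delta_Z$, where $\|\Delta_Z\|\le2\|A_Z\|$, and expand the product. A summand $\Delta_{Z_k}\cdots\Delta_{Z_1}O$ vanishes unless each $Z_i$ meets $X\cup Z_1\cup\dots\cup Z_{i-1}$. So either diameter of its support exceeds that of $X$ by at most $\sum_i\operatorname{diam}Z_i$. Only gates in $X_h$ occur, and
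$$\tau=2\sum_{Z\subset X_h}e^{\nu\operatorname{diam}Z}\|A_Z\|\le\ell^Ca .$$
The summands with $k\ge1$ have total relative weight at most $e^\tau-1$. Those with $k\ge2$, together with the differences $\Delta_ZO-[A_Z,O]$, have weight at most $C\tau^2$.

If instead $\operatorname{diam}X>20h/\theta$, keep $u^*Ou-O$ as a single term on $X_h$. By (N3), $\operatorname{diam}_\rho X\ge\frac13\operatorname{diam}X$. So the loss $\theta$ in the rate absorbs the factors $e^{2h}$ and $|X|$. This proves the claims.

*Step 3: iteration.* Write the current Hamiltonian as $E+K+K'+V'+V''$. Here $K$ is kept fixed, the terms of $K'$ annihilate their $P_X$, $V'$ is short and $V''$ is long. Initially $K'=0$ and $\nu=m/8$. Let $\eta=\|V'\|_\nu$, and let $\zeta$ be the sum of the norms of $K',V',V''$. Conjugate by the circuit $u$ built from the generator $A$ of Step 1.

The terms of $V'+[A,K]$ go into $E$, $K'$ and $V''$. The new error is
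$$(u^*Ku-K-[A,K])+\bigl(u^*(K'+V'+V'')u-K'-V'-V''\bigr),$$
which we divide between $V'$ and $V''$. By Step 2 and (2.3), its norm at rate $\nu-3\theta$ is at most $e^{16\ell}\eta^2+e^{8\ell}\eta\zeta$. Inductively, $\eta$ drops by a factor $e^{-\ell}$ at each step, and $\zeta$ stays below $e^{-40\ell}$.

After $\lceil R\rceil$ steps we have $\eta\le e^{-R\ell}$ and still $\nu\ge m/10$. Lowering the rate to $m/20$ gains a factor $e^{-mR/60}$ on $V''$. This proves the bound on $V=V'+V''$.

Finally, replace $K'_X$ by the positive term $K'_X+\|K'_X\|N_X$, and subtract $\sum_{X\ni x}\|K'_X\|$ from $g(x)$. These changes are smaller than $e^{-30\ell}$, so (N1) and (N2) hold at scale $2\ell$. The norms of the generators sum to less than $e^{-40\ell}$. This gives the bound on $[v,O]$ and, by the $\rho$-version of (3.3), property (N4). Every term was assigned a support containing the supports of all terms used to build it, which gives the locality statement. ∎

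### 3.2. Isolated Strong Perturbations

Given $\ell$ and $m$, set

$$\ell'=\ell^{1.3},\quad R=10^5\ell'/m,\quad m'=10^{-7}m,\quad I=\ell'^{\,1.1},\quad\gamma=\exp(-\ell^{1.25}). \tag{3.4}$$

Assume $I\le L$, and let $H'$ have the normal form produced by Proposition 3.2 for this $R$. Its rate is $\bar m=m/20$.

For a nonempty set $A$ with $\operatorname{diam}A\le\ell^{1.2}$, let $z$ be its first site in lexicographic order, and put $Z^k=\{z\}_{2kR}$. Let $W_A=\sum_{x\in A}W_x$. Let $\widetilde W$ be the sum of those pieces of $U^*W_xU$, $x\in A$, that are supported in $Z^1$. Define
$$M=K_{Z^2}+\widetilde W\in\mathcal A_{Z^2}.$$
We call $A$ *regular* if
$$\max_{x\in A}\|W_x\|\le e^{(\log\ell)^3}\qquad\text{and}\qquad\lambda_2(M)-\lambda_1(M)\ge\gamma .$$

Under the first condition, the discarded pieces are small. They have diameter at least $R$, so by (N3) and (N4) their total weight at rate $\bar m/4$ is at most $e^{3\ell-\bar mR/4}$.

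Terms of $K$ cut by $Z^2$ stay at distance more than $R$ from $Z^1$. Apply Lemma 2.1(b) with $Y=Z^1$ and $t=R/4$; by (N3), $B^t\subset(Z^1)_R$. If $\langle M\rangle_\psi\le\lambda_1(M)+\beta$, we obtain

$$\sum_{\text{cut by }Z^2}\|K_X\|\,\langle N_{X\cap Z^2}\rangle_\psi\le e^{5\ell}\bigl(\beta+e^{-\bar mR/4}\bigr). \tag{3.5}$$

**Proposition 3.3.** *For any family, possibly empty, of regular sets at mutual distances larger than $I$, the operator $H'+\sum_AW_A$ has a normal form of scale $\ell'$ and rate $m'$. Its $K$ has range at most $12R$, and $\|V\|_{m'}\le e^{-50\ell'}$.*

*Proof.* For each $A$, the ground state projection of $M$ is minimal in $\mathcal A_{Z^2}$. So it equals $u_AP^{s'}_{Z^2}u_A^*$ for a unitary $u_A\in\mathcal A_{Z^2}$ and a syndrome $s'$ on $Z^2$. We choose both by a measurable rule from $M$. Replace the reference syndrome by $s'$ on $Z^2$. This is the step that absorbs any bound anyons. With respect to the new syndrome,
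$$G:=u_A^*\bigl(K_{Z^3}+\widetilde W-\lambda_1(M)\bigr)u_A\ \ge\ \gamma\,Q_{Z^2}+e^{-2\ell}N_{Z^3\setminus Z^2}\ \ge\ \gamma^2N_{Z^3}.$$

Only the terms cut by $Z^2$ contribute to $P_{Z^3}GP_{Z^3}$, and they are bounded by (3.5) with $\beta=0$. Since $0\le G\le e^{3\ell}$, we get $\|GP_{Z^3}\|\le e^{4\ell-\bar mR/8}$. Therefore $G$ differs by at most twice this amount from $\gamma^2N_{Z^3}+K_*$, where
$$K_*=Q_{Z^3}(G-\gamma^2N_{Z^3})Q_{Z^3}\ge0 .$$

Replace $U$ by $U\prod_Au_A$. In $K$, replace each $K_{Z^3}$ by $\gamma^2N_{Z^3}+K_*$, so that $g=\gamma^2$ on $Z^3$. The other terms of $K$ do not meet any $Z^2$ and are unaffected. Since $m'R=\ell'/100$, (N1) holds.

The new remainder consists of the differences just found, together with the old remainder and the discarded pieces, conjugated by the $u_A$. Before conjugation, all of these are bounded by $e^{-mR/200}=e^{-500\ell'}$. Conjugation adds at most $16R$ to a diameter. So (2.3) gives the bound on $V$.

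Let the new pseudo-metric $\rho'$ be the largest one below $\rho$ that vanishes on each $Z^4$. A term of $K$ containing a site of $Z^3$ lies in $Z^4$, so it has $\rho'$-diameter zero. At all other sites $g$ and the terms are unchanged. This gives (N2). Conjugation by the $u_A$ does not change $\rho'$-diameters, which gives (N4).

For (N3), write the old bound as $\rho(x,y)\ge\kappa|x-y|-b$, where $b\le R$. The distance $\rho'(x,y)$ is the minimal cost of a chain that passes through $k$ distinct sets $Z^4$ and pays $\rho$ on its $k+1$ legs. Let $S$ be the total lattice length of the legs. Then $|x-y|\le S+16Rk$, and the cost is at least $\kappa S-(k+1)b$. The inner legs are longer than $I/2$, so $k\le1+2S/I$. Hence

$$\rho'(x,y)\ge(\kappa-CR/I)|x-y|-18R. \tag{3.6}$$

This implies (N3), because $CR/I\le\ell^{-0.1}$ and $\ell'/m'=100R$. ∎

We record a variant of (3.6). Suppose that $x$ is farther than $I$ from all the sets $A$, and that $\rho(x,\cdot)\ge\kappa|x-\cdot|$. Then $k\le2S/I$ and the first leg has no additive loss. So (3.6) holds without the term $18R$.

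### 3.3. Iterating the Argument

Put $\ell_0=\frac1{200}\log(1/\epsilon)$, $\ell_{j+1}=\ell_j^{1.3}$ and $m_j=10^{-7j}\mu/2$. Let $j_*$ be the last index with $\ell_j\le L^{\delta/2}$. Since $10^7<1.3^{61.5}$, we have $m_j\ge\frac\mu2(\log\ell_j)^{-61.5}$.

We construct decreasing sets $\mathcal B_j$ of *active* sites, and normal forms of scale $\ell_j$ and rate $m_j$, with $\|V\|_{m_j}\le e^{-50\ell_j}$, for
$$H^{(j)}=H-\sum_{x\in\mathcal B_j}W_x .$$
Start with $\mathcal B_0=\{x:\|W_x\|>\sqrt\epsilon\}$. Take $U=1$, the syndrome $+1$, $g=1$ and $\rho(x,y)=|x-y|$. Up to a constant, $H_0$ is $\sum_xn_x$ plus positive single-site terms. The rest of $H^{(0)}$ has norm $\|\cdot\|_{m_0}\le C\sqrt\epsilon\le e^{-50\ell_0}$.

At stage $j<j_*$, use the parameters (3.4) with $\ell=\ell_j$ and $m=m_j$, and apply Proposition 3.2. An *island* is a nonempty $A\subset\mathcal B_j$ with diameter at most $\ell^{1.2}$ and at distance more than $I$ from $\mathcal B_j\setminus A$. Distinct islands are disjoint. Apply Proposition 3.3 to all regular islands, and remove them from $\mathcal B_j$ to obtain $\mathcal B_{j+1}$. At stage $j_*$, apply Proposition 3.2 with $R=L/2$ and $p=3/\delta$, and stop.

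The procedure has two properties that we need.

**Finite dependence.** At the start of stage $j$, the restrictions of $\mathcal B_j$, $s$ and $g$ to a rectangle $Y$, and the terms and pieces supported in $Y$, depend only on the terms of (2.2) that act within $Y_{r_j}$, where $r_j=2\ell_j^{1.1}$. Indeed, one stage increases the range of dependence by at most $I+CR$.

**Regularity near active sites.** During stage $j$, every $a\in\mathcal B_j$ satisfies

$$\rho(a,y)\ge\tfrac12|a-y|,\qquad g(y)\ge\tfrac12\exp(-|a-y|^{0.95}). \tag{3.7}$$

The first bound follows from the variant of (3.6). For the second, note that stage $i<j$ resets $g$ to a value above $e^{-\ell_{i+1}}$, and does so only at distance at least $\ell_{i+1}^{1.1}/2$ from $a$. The other changes of $g$ amount to a factor of at least $\frac12$.

It remains to show that active sites become rare. The main step is the following Wegner-type estimate.

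**Lemma 3.4.** *Fix $j<j_*$ and a site $x$, and let $A=\mathcal B_j\cap\{x\}_{2I}$. The probability that*
$$x\in A,\quad\operatorname{diam}A\le\ell^{1.2},\quad|A|\le\ell^{0.0001},\quad\max_{y\in A}\|W_y\|\le e^{(\log\ell)^3},\quad\lambda_2(M)-\lambda_1(M)<\gamma$$
*is at most $e^{-\ell}$.*

*Proof.* Assume that the event occurs. Write $Z=Z^2$, and let $\mathcal K$ be the span of the two lowest eigenvectors of $\pi_Z(M)$. The range of $P_{\Lambda\setminus Z}$ in the physical Hilbert space consists of $D$ copies of $\pi_Z$. We regard $\mathcal K$ as a subspace of one of them.

*Step 1: the vectors in $\mathcal K$ give approximate ground states.* Put
$$\widehat H=H-\sum_{y\in\mathcal B_j,\ |y-x|>2I}W_y .$$
On our event, $\widehat H=H^{(j)}+W_A$. As an auxiliary construction, continue the normal form of $H^{(j)}$ through the last stage, always using the empty family in Proposition 3.3. This replaces $U$ by $Uv$ and $K$ by some $\widehat K$, and leaves a remainder of operator norm at most $\gamma$.

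By Proposition 3.2, $\|[v,O]\|\le e^{-\ell'}|X|\|O\|$ for $O\in\mathcal A_X$. Also, $\widehat K$ arises from $K$ by lowering $g$ and adding positive terms, both by at most $e^{-\ell'}$ per site. Up to a constant, $(Uv)^*\widehat HUv$ is therefore within $2\gamma$ of $\widehat K+\widetilde W$, and
$$\widehat K+\widetilde W\ge M-\gamma\ge\lambda_1(M)-\gamma .$$
In a unit vector $\psi\in\mathcal K$, the terms outside $Z$ vanish, and the cut terms of $K$ are bounded by (3.5) with $\beta=\gamma$. So the $\widehat H$-energy of $Uv\psi$ exceeds the ground state energy by at most $\beta_0=e^{6\ell}\gamma$.

*Step 2: the excitations lie close to $A$.* Let $\Delta_0=\ell^{0.005}$. Take $y\in Z$ with $\Delta=\operatorname{dist}(y,A)>\Delta_0$, and put $t=\Delta/(10|A|)$ and $Y=\{y'\in Z:\rho(y',A)\le t\}$. By (N4), $\widetilde W$ is within $C|A|e^{(\log\ell)^3-\bar mt}$ of a self-adjoint element of $\mathcal A_Y$. We apply Lemma 2.1(b) with this element in the role of $W$.

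By (3.7), the set $\{\rho(\cdot,Y)\le t\}$ is covered by $|A|$ squares of diameter at most $8t$ around the sites of $A$. As long as two of the covering rectangles are at distance at most one, merge them into their bounding rectangle. The resulting rectangles meet $A$, have diameter less than $\Delta$, and have a connected complement. Hence $y\notin B^t$, and for unit vectors $\psi\in\mathcal K$,
$$g(y)\langle n_y\rangle_\psi\le2\gamma+\ell^Ce^{(\log\ell)^3-\bar mt}.$$
Now $\bar mt\ge2\Delta^{0.95}$, and $g(y)$ is bounded below both by $e^{-2\ell}$ and by (3.7). Summing over $y$, we find that $\psi$ is within $o(1)$, as $\ell\to\infty$, of the range of $P_{Z\setminus B}$, where $B=A_{\Delta_0}$.

*Step 3: a Pauli string of small weight detects the resonance.* In $\pi_Z$, the range of $P_{Z\setminus B}$ has a basis $|\tau\rangle$ labelled by the syndromes on $B$. The compression of $|\tau\rangle\langle\tau|$ to $\mathcal K\cong\mathbb C^2$ is positive of rank at most one. So its Bloch vector $b_\tau\in\mathbb R^3$ has length equal to its trace, and $\sum_\tau|b_\tau|=2-o(1)$. Choose a coordinate $k$ with $\sum_\tau|b^k_\tau|\ge\frac12$, and set
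$$F=\sum_\tau\operatorname{sgn}(b_\tau^k)\,P^\tau_B\in\mathcal A_B .$$
The unit vectors $\psi_\pm\in\mathcal K$ at the two poles of the $k$-th axis satisfy $\langle F\rangle_{\psi_+}-\langle F\rangle_{\psi_-}\ge\frac12-o(1)$.

Let $\sigma_y$ be a single-qubit Pauli operator at a site $y\notin A_{10\Delta_0}$. By (N4) and (3.7),
$$\|[UFU^*,\sigma_y]\|=\|[F,U^*\sigma_yU]\|\le Ce^{-0.4\bar m\operatorname{dist}(y,A)} .$$
Average over the Pauli operators on each of these qubits in turn. This shows that $UFU^*$ is within $o(1)$ of an operator of norm at most one on the qubits of $A_{10\Delta_0}$. The same holds for $UvFv^*U^*$.

There are at most $\ell^{0.02}$ such qubits. Expanding in Pauli strings, we find a string $\sigma$ on them whose expectations in the two vectors $Uv\psi_\pm$ differ by at least $\kappa=4^{-1-\ell^{0.02}}$.

*Step 4: concavity.* Fix a string $\sigma$ on at most $\ell^{0.02}$ qubits within distance $2\ell^{1.2}$ of $x$, and condition on all variables other than $J_\sigma$. By finite dependence, the sum subtracted in $\widehat H$ does not depend on $J_\sigma$. So the ground state energy $e(a)$ of $\widehat H$ is a concave and $1$-Lipschitz function of $a=w_\sigma J_\sigma$.

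Suppose that two unit vectors have energy at most $e(a)+\beta_0$, and that their expectations of $\sigma$ differ by at least $\kappa$. Use them as trial vectors at $a\pm h$, with $h=3\beta_0/\kappa$. This gives
$$2e(a)-e(a+h)-e(a-h)\ge h\kappa-2\beta_0=\beta_0 .$$
The left side is nonnegative, and its integral over $a\in\mathbb R$ is at most $2h^2$. Such values of $a$ therefore have probability at most $9\beta_0/(\kappa^2w_\sigma)$.

We have $1/w_\sigma\le\exp(C\ell^{1.22})$, and there are at most $\exp(\ell^{0.03})$ strings to consider. The total probability is at most $\exp(-\ell^{1.25}+C\ell^{1.22})\le e^{-\ell}$. ∎

**Lemma 3.5.** *For $j\le j_*$, we have $p_j:=\max_x\mathbb P(x\in\mathcal B_j)\le\exp(-(\log\ell_j)^2)$.*

*Proof.* Fix $j_0$ with $1.3^{j_0}\ge10^5$. For $j\le j_0$ and small $\epsilon$, the claim follows from $p_j\le p_0\le\sqrt\epsilon=e^{-100\ell_0}$.

Let $j\ge j_0$, $\ell=\ell_j$ and $x\in\mathcal B_{j+1}$, and define $A$ as in Lemma 3.4. If $\operatorname{diam}A\le\ell^{1.2}$, then $A$ is an island, and it cannot be regular. So either the event of Lemma 3.4 occurs, or one of the following does.

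1. $\operatorname{diam}A>\ell^{1.2}$. Since $\ell^{1.2}>2r_j$, finite dependence bounds the probability by $(5I)^4p_j^2$.
2. Some $y\in\{x\}_{2I}$ has $\|W_y\|>e^{(\log\ell)^3}$. By Markov's inequality, this has probability at most $(5I)^2e^{-(\log\ell)^3}$.
3. $|A|>\ell^{0.0001}$. Let $i=j-j_0$, so that $\ell_i\le\ell^{0.00001}$. Then $A\subset\mathcal B_i$ contains $k=\lceil\ell^{0.00005}\rceil$ sites at mutual distances larger than $2r_i$. The induction hypothesis gives $p_i\le\ell^{-10}$. So the probability is at most $((5I)^2p_i)^k\le e^{-k}$.

Adding these bounds gives $p_{j+1}\le\ell^Ce^{-2(\log\ell)^2}\le e^{-1.69(\log\ell)^2}$, which is the claim for $j+1$. ∎

*Proof of Theorem 3.1.* Let $\ell=\ell_{j_*}$ and $m=m_{j_*}$, so that $L^{\delta/2.6}<\ell\le L^{\delta/2}$. By Lemma 3.5, the event $\mathcal B_{j_*}=\emptyset$ has at least the stated probability. On this event $H^{(j_*)}=H$, and the last stage gives
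$$U^*HU=E+K+V,\qquad KP^s=0,\qquad K\ge e^{-2\ell}(1-P^s),\qquad\|V\|\le L^2e^{-mL/200}.$$
Since $m\xi\to\infty$ as $L\to\infty$, we have $\|V\|\le e^{-2L/\xi}$ for large $L$. Statements (i) and (ii) follow from the min-max principle and from perturbation theory for an isolated eigenvalue.

For (iii), let $O$ act on $X$, and let $\sigma_y$ be a single-qubit Pauli operator outside $X_t$. By (N3) and (N4),
$$\|[UOU^*,\sigma_y]\|=\|[O,U^*\sigma_yU]\|\le C\|O\|e^{2\ell-mt/40}.$$
Averaging over the qubits outside $X_t$ approximates $UOU^*$ on $X_t$, at the cost of a factor $qL^2$. In particular this localizes $U\sigma_yU^*$, and the same argument then applies to $U^*OU$. For $t\ge L^\delta$ all prefactors are absorbed in $e^{-t/\xi}$. ∎

## 4. Applications

We work on the event $\mathcal B_{j_*}=\emptyset$ and write $z(O)=\operatorname{tr}(\Pi O)/D$.

### 4.1. Topological Quantum Order and Decay of Correlations

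**Proposition 4.1.** *Let $O_1$ and $O_2$ have norm at most one and act on rectangles of diameter at most $L/4$. Then*
$$\|\Pi O_1\Pi-z(O_1)\Pi\|\le Ce^{-L/(10\xi)} .$$
*If the two rectangles are at distance $t\ge10L^\delta$, then*
$$\|\Pi O_1O_2\Pi-z(O_1)z(O_2)\Pi\|\le Ce^{-t/(10\xi)} .$$

*Proof.* Use Theorem 3.1(iii) with fattening $L/10$ to approximate $U^*O_1U$ in the algebra of a simple rectangle. By (2.1), the compression of the approximant to $P^s$ is a scalar. Theorem 3.1(ii) then gives the first bound.

For the second bound, use fattening $t/10$. The two approximants lie in the algebras of disjoint simple rectangles, so the compression of their product is the product of the two scalars. ∎

The ground space is thus an approximate quantum code whose distance is proportional to $L$.

### 4.2. Local Perturbations Perturb Locally

The next statement is a counterpart, for disordered systems, of the locality result for topologically ordered systems in [DS]. The two Hamiltonians need not be joined by a gapped path, and they may bind different anyons.

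**Proposition 4.2.** *Let $O$ have norm at most one and act on a rectangle $X$ of diameter at most $L^{\delta/2}$. Let $10L^\delta\le t\le L$. Consider two samples of (2.2), both in the above event, whose terms acting within $X_t$ coincide. Then their ground state expectations satisfy*
$$|z(O)-z'(O)|\le Ce^{-t/(10\xi)} .$$

*Proof.* Keep only the pieces of $U^*OU$ that are supported in the simple rectangle $Y=X_{t/5}$. By (N3) and (N4), the other pieces have total norm at most $e^{-t/\xi}$. By (2.1) and Theorem 3.1(ii), $z(O)$ is determined, up to the stated error, by the retained pieces and by $s$ on $Y$. By finite dependence and the locality statement in Proposition 3.2, these data are the same for both samples. ∎

## 5. An Example without Noise

One might hope that a sufficiently low density of impurities is harmless by itself. This is false. Take the surface code and omit the noise. Cancel each star term of $H_0$ independently with probability $p$, by letting $W_x$ be that star. Add the field $-b\sum Z$, summed over all qubits. For small $p$ and $b$, all other hypotheses of Theorem 3.1 hold.

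**Proposition 5.1.** *There is $b_0>0$ such that, for $0<b<b_0$ and $0<p<1$, there is $C$ for which $E_2-E_1\ge L^{-C}$ with probability tending to one as $L\to\infty$.*

*Proof.* The plaquettes commute with $H$. Without the plaquette terms, $H$ has nonpositive off-diagonal entries in the $X$-basis, and hence a ground state with nonnegative amplitudes. The plaquettes permute this basis. Averaging over the group they generate gives a ground state in which they all equal one. So every state with a violated plaquette has energy at least $E_1+2$.

Suppose now that all plaquettes equal one. The stars, together with one extra vertex for the left side and one for the right side, form a graph whose edges are the qubits. Up to a constant, $H$ acts as the ferromagnetic Ising Hamiltonian
$$-\sum_{v\ \rm free}\tau^x_v-b\sum_{vv'}\tau^z_v\tau^z_{v'},$$
modulo the global spin flip. The cancelled stars and the two extra vertices have no transverse field. We call them frozen, since their spins are conserved.

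If all frozen spins agree, we have a uniformly weak perturbation of independent spins. For small $b$ it has a unique ground state and a gap of at least one [Y].

Otherwise, two consecutive frozen spins $v,v'$ in some row disagree. With probability tending to one, any two consecutive frozen spins are separated by $n\le3p^{-1}\log L$ free ones. By the Griffiths inequality [Gi], the thermal expectation of $\tau^z_v\tau^z_{v'}$ can only decrease when we remove all bonds outside the segment between $v$ and $v'$. Letting the temperature go to zero, we find that the energy of this sector exceeds $E_1$ by at least the energy of a domain wall on the isolated segment.

The segment is a free fermion chain [P]. Its domain wall energy is twice the smallest singular value of the bidiagonal $(n+1)\times(n+1)$ matrix with diagonal entries $b$ and off-diagonal entries $1$. The singular values are at most $2$, and their product is $b^{n+1}$. So this energy is at least $(b/2)^{n+1}\ge L^{-C}$. ∎
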